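\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\negl}{O(e^{-\gamma N})}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Periodic orbits of every period\\ in the ill-posed Boussinesq equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ill-posed Boussinesq equation $u_{tt}=u_{yy}+\lambda u_{yyyy}+(u^2)_{yy}$ on the circle, for which Castelli, Gameiro and Lessard validated twelve periodic orbits by computer. We prove that for every $\lambda>0$, every $T>0$ and every value of the mean, there are infinitely many real analytic solutions, even in time and in space, whose group of periods is exactly $T\Z\times\Z$. For large $R$, at least $e^{\gamma\sqrt R}$ of them have amplitude at most $R$. We also prove that the set of all solutions which exist for all time and have amplitude at most $R$ has dimension of order exactly $\sqrt R$. The orbits of any one period already attain this order. No computer is used.
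\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Ill-posed PDE $\cdot$ Boussinesq equation $\cdot$ periodic orbits $\cdot$ minimal period\\ finite-gap solutions $\cdot$ soliton gas}
\end{center}

\begin{center}
{\bf\small Mathematics Subject Classification (2020)}\\
{\small 35B10 $\cdot$ 35R25 $\cdot$ 35Q53 $\cdot$ 37K20 $\cdot$ 14H70}
\end{center}

\section{Introduction}

An ill-posed evolution equation has no flow on its phase space. It may nevertheless have solutions that exist and stay bounded for all time, and translation in time makes these into a dynamical system. Two basic questions about this system are which periods occur in it and how large it is. A standard test case is the \emph{bad} Boussinesq equation
\begin{equation}\label{eq:bsq}
u_{tt}=u_{yy}+\lambda u_{yyyy}+(u^2)_{yy},\qquad \lambda>0,\quad t\in\R,\quad y\in\R/\Z .
\end{equation}
Castelli, Gameiro and Lessard \cite{CGL} gave computer-assisted proofs of twelve periodic orbits of \eqref{eq:bsq}. These orbits are even in $t$ and in $y$, have period $1$, and occur at particular values of $\lambda$ between $0.1356$ and $1.0846$.

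Here we treat all values of the parameters. Given any $\lambda>0$, any $T>0$ and any mean, we find infinitely many even/even solutions whose group of periods is \emph{exactly} $T\Z\times\Z$. The number of them with amplitude at most $R$ is at least $e^{\gamma\sqrt R}$ (Theorem~\ref{thm:count}). Exactness of the periods is the main point, since any nonconstant periodic solution has infinitely many rescaled copies $m^2\big(u(m^2t,my)+\frac12\big)-\frac12$. Our solutions are neither rescaled copies nor travelling waves. We then determine the size of the whole dynamical system. The solutions of amplitude at most $R$ form a compact set of dimension at most $C\sqrt R$, and this is sharp up to the constant, even among orbits of one given period and mean (Theorem~\ref{thm:dim}).

Several other approaches have produced bounded solutions of \eqref{eq:bsq}. Periodic travelling waves are classical; see for example \cite{LP}. A center manifold \cite{dlL} and quasi-periodic solutions \cite{dlLS} have been constructed at small amplitude, and periodic solutions of a forced equation were validated in \cite{CZ}. Up to a change of variables, \eqref{eq:bsq} is the equation for travelling waves of KP-I, and doubly periodic waves of KP-I were found variationally in \cite{PP}. The equation is also integrable \cite{Z}, and its theta function solutions are well known \cite{K,BBEIM,DGU,BS}. For KP, the real smooth ones were characterized in \cite{DN}. The work closest to our construction is that of Liu, You and Yuan \cite{LYY}, who obtain theta function solutions of KP with two prescribed periods. There are three differences. First, their solutions evolve in the third KP variable, whereas ours must be stationary in it, which adds one equation for each handle of the spectral curve. Second, they work at small amplitude, and we work in the opposite limit. Third, our estimates are uniform in the genus, which is what the counting and the dimension bound require.

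Let us outline the argument. We place up to $\eps N$ solitons on the circle and ask each to wind around it a prescribed number $n$ of times during one period, with $N\le|n|\le2N$. Each soliton is represented by an exponentially short slit in a half-plane, as in the theory of soliton gases \cite{V,El,BD}. Periodicity becomes a finite system of equations for the electric charges of the slits, which we solve by Brouwer's theorem. For the upper bound we show that boundedness in time makes the spectral data algebraic, and we estimate their degree by Jensen's formula. The underlying principle is that doubly periodic solutions of elliptic integrable equations are of finite type. It goes back to \cite{PS,Hi}. Our version is quantitative and does not need periodicity in time. For the spectral theory of the Lax operator at a fixed time, see \cite{BK}.

Section~\ref{sec:setup} attaches a torus of solutions to each family of slits. Section~\ref{sec:method} chooses the slits and bounds the amplitude. Section~\ref{sec:bounded} studies arbitrary bounded solutions. The main theorems are stated and proved in Section~\ref{sec:results}.

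\section{Set-up using the integrability of the equation}\label{sec:setup}

A \emph{solution} of \eqref{eq:bsq} is a smooth real function on $\R^2$ that is $1$-periodic in $y$ and satisfies the equation. Its mean $\int_0^1u\,dy$ is affine in $t$, so it is a constant $c$ if $u$ is bounded. In that case there is a unique \emph{momentum} $v$ of zero mean with
\[
u_t=v_y,\qquad v_t=(u+\lambda u_{yy}+u^2)_y .
\]
The \emph{amplitude} of $u$ is
\[
\amp(u)=\max\Big\{\sup_{\R^2}|u|,\ \sup_{\R^2}|v|^{2/3}\Big\},
\]
where the exponent is dictated by scaling. The substitution
\begin{equation}\label{eq:subst}
s=\sqrt{3\lambda}\,t,\qquad u=3\lambda U-\tfrac12,\qquad v=(3\lambda)^{3/2}W
\end{equation}
turns \eqref{eq:bsq} into
\begin{equation}\label{eq:U}
3U_{ss}=(U_{yy}+3U^2)_{yy},
\end{equation}
and the first order system into $U_s=W_y$, $3W_s=(U_{yy}+3U^2)_y$.

\subsection{The Lax pair and the Riccati equation}

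Let $L=\partial_y^3+\frac32U\partial_y+w$, and consider
\begin{equation}\label{eq:lax}
L\psi=E\psi,\qquad \psi_s=i(\psi_{yy}+U\psi).
\end{equation}
The compatibility condition $L_s=i[\partial_y^2+U,L]$ reads
\begin{equation}\label{eq:compat}
w_y=\tfrac34(U_{yy}-iU_s),\qquad w_s=i\big(w_{yy}-U_{yyy}-\tfrac32UU_y\big).
\end{equation}
Thus $U$ determines $w$ up to an additive constant. If $(U,W)$ solves the first order system, we may take $w=\frac34(U_y-iW)$.

Write $E=k^3$ and $\chi_j=\partial_y^j\psi/\psi$. The function $\chi=\chi_1$ satisfies
\begin{equation}\label{eq:riccati}
\chi_{yy}+3\chi\chi_y+\chi^3+\tfrac32U\chi+w=k^3 .
\end{equation}

\begin{lemma}\label{lem:formal}
Equation \eqref{eq:riccati} has a unique formal solution $\chi=k+\sum_{j\ge1}f_jk^{-j}$. One has $U=-2f_1$ and $w=-3f_2-3\partial_yf_1$. If $w=\frac34(U_y-iW)$, then $f_j$ is a universal polynomial in the $y$-derivatives of $U$ and $W$ of order at most $j-1$.
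\end{lemma}

\begin{proof}
The coefficients of $k$ and $k^0$ give the two formulas. For $j\ge1$, the coefficient of $k^{-j}$ expresses $3f_{j+2}+3\partial_yf_{j+1}+\partial_y^2f_j$ as a polynomial in $U$ and in $f_l,\partial_yf_l$ with $l\le j$. The rest follows by induction.
\end{proof}

We next recall the theta function solutions. Let $\Gamma$ be a compact Riemann surface of genus $g\ge1$. Let $E$ be a meromorphic function on $\Gamma$ whose only pole is a triple pole at $P_\infty$, and let $k=E^{1/3}$ near $P_\infty$. Fix a canonical homology basis $\mathfrak a_j,\mathfrak b_j$. Let $\mathsf A$ be the Abel map based at $P_\infty$, normalized by $\oint_{\mathfrak a_l}d\mathsf A_j=2\pi i\delta_{jl}$, and put
\[
\mathsf B_{lj}=\oint_{\mathfrak b_l}d\mathsf A_j,\qquad
\theta(z)=\sum_{\ell\in\Z^g}\exp\big(\tfrac12\ell\cdot\mathsf B\ell+\ell\cdot z\big).
\]
Let $\mathsf P$ and $\mathsf Q$ be the Abelian integrals with vanishing $\mathfrak a$-periods whose only poles are at $P_\infty$, where
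\[
\mathsf P=k-c_\Gamma k^{-1}+O(k^{-2}),\qquad \mathsf Q=k^2+O(k^{-1}).
\]
Denote their vectors of $\mathfrak b$-periods by $\mathsf U$ and $\mathsf V$.

\begin{theorem}[Krichever \cite{K}; see {\cite[Ch.~3]{BBEIM}}]\label{thm:krichever}
Let $D\in\C^g$, put $\mathsf z=\mathsf Uy+i\mathsf Vs+D$, and suppose that $\theta(\mathsf z)\neq0$ for all real $s,y$. Then
\[
U=2\partial_y^2\log\theta(\mathsf z)+2c_\Gamma
\]
solves \eqref{eq:U}. For some $w$ satisfying \eqref{eq:compat}, the function
\[
\psi=e^{y\mathsf P+is\mathsf Q}\,\frac{\theta(\mathsf A+\mathsf z)\,\theta(D)}{\theta(\mathsf A+D)\,\theta(\mathsf z)}
\]
solves \eqref{eq:lax}. It is meromorphic on $\Gamma\setminus\{P_\infty\}$, with poles bounded by the zero divisor $\mathcal D$ of $\theta(\mathsf A+D)$. Near $P_\infty$ it equals $e^{ky+ik^2s}(1+O(k^{-1}))$.
\end{theorem}

This is the usual formula for the KP equation, with second variable $is$. The third variable drops out because the third normalized integral is $E$, which has no periods. Since $\theta(D)\ne0$, Riemann's theorem shows that $\mathcal D$ has degree $g$, does not contain $P_\infty$, and determines $D$ modulo $2\pi i\Z^g+\mathsf B\Z^g$.

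\subsection{Solutions defined by slits}

Write $\kappa=\xi+i\eta$. A \emph{configuration} consists of a real number $b$ and of disjoint nondegenerate compact arcs $K_j$ of the curve
\[
\xi^2=3\eta^2-b,\qquad \xi>0,
\]
indexed by a finite nonempty set $J$. Put $K=\bigcup_jK_j$ and $\Omega=\{\xi>0\}\setminus K$. The Green function of the half-plane, and the potential of a measure $\mu$, are
\[
G(\kappa,\kappa')=\log\left|\frac{\kappa+\overline{\kappa'}}{\kappa-\kappa'}\right|,
\qquad G\mu=\int G(\cdot,\kappa')\,d\mu(\kappa').
\]

We use standard facts about Green potentials \cite[Ch.~II]{ST}. For each $f$ that is smooth near $K$, there is a unique finite signed measure $\mu^f$ on $K$ whose potential is continuous and equals $f$ on $K$. This potential solves the Dirichlet problem in $\Omega$ with data $f$ on $K$ and $0$ on $i\R\cup\{\infty\}$. The capacitance matrix $\big(\mu^{1_{K_j}}(K_l)\big)_{l,j}$ is symmetric and positive definite. Let $M$ be its inverse. The measures $\rho_j=\sum_lM_{lj}\,\mu^{1_{K_l}}$ then satisfy
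\[
\rho_j(K_l)=\delta_{jl},\qquad G\rho_j=M_{lj}\ \text{ on }K_l .
\]
Define
\[
\mu=\mu^{\xi},\quad \nu=\mu^{2\xi\eta},\quad \bmu=(\mu(K_j))_j,\quad \bnu=(\nu(K_j))_j,\quad
\bar U=\tfrac23b+4\int\xi\,d\mu .
\]
By the maximum principle, $\xi-G\mu>0$ in $\Omega$. Since $\xi-G\mu$ vanishes on $K$, it is subharmonic in the half-plane, and so $\mu\ge0$. Finally, introduce the periodized Gaussian
\[
\Theta_M(z)=\sum_{\ell\in\Z^J}\exp\big(-(\ell-z)\cdot M(\ell-z)\big),\qquad z\in\R^J .
\]
It is positive, even, real analytic and $\Z^J$-periodic.

\begin{proposition}\label{prop:slits}
For every configuration and every $\phi\in\R^J$, the function
\begin{equation}\label{eq:Uphi}
U_\phi(s,y)=\bar U+2\partial_y^2\log\Theta_M(\bmu y-\bnu s+\phi)
\end{equation}
solves \eqref{eq:U}.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the Schottky double of $\Omega$, with antiholomorphic involution $\sigma$. Its genus is $|J|$. Let $P_\infty$ be the boundary point $\kappa=\infty$. There $1/\kappa$ is a local coordinate, and $\kappa\circ\sigma=-\bar\kappa$. The real part of
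\[
E=\kappa^3+b\kappa
\]
is $\xi(\xi^2-3\eta^2+b)$, which vanishes on $\partial\Omega$. By reflection, $E$ extends to a meromorphic function on $\Gamma$ whose only pole is a triple pole at $P_\infty$. We choose $k$ so that $\kappa=k-\frac b3k^{-1}+O(k^{-3})$.

Let $\mathfrak a_j$ encircle $K_j$ counterclockwise. Let $\mathfrak b_j$ run in $\Omega$ from $i\R$ to $K_j$ and return along the mirror image, the paths being disjoint. This is a canonical basis. Suppose that $F$ is harmonic in $\Omega$, zero on $i\R$, and constant on each $K_j$. Then $2\partial F=2F_\kappa\,d\kappa$ extends to $\Gamma\setminus\{P_\infty\}$ by reflection, and its $\mathfrak b_j$-period is $2F|_{K_j}$. Moreover, $\oint_{\mathfrak a_j}2\partial(-G\rho)=2\pi i\rho(K_j)$ for every measure $\rho$ on $K$. Hence
\[
d\mathsf A_j=-2\partial G\rho_j,\qquad \mathsf B=-2M .
\]
The differentials
\begin{equation}\label{eq:pq}
dp=2\partial(\xi-G\mu),\qquad dq=2\partial(-2\xi\eta+G\nu)
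\end{equation}
have singular parts $d\kappa$ and $i\,d(\kappa^2)$. Their $\mathfrak a$-periods are $2\pi i\bmu$ and $-2\pi i\bnu$, and their $\mathfrak b$-periods vanish. Therefore $d\mathsf P=dp-\bmu\cdot d\mathsf A$ and $i\,d\mathsf Q=dq+\bnu\cdot d\mathsf A$. This gives
\[
\mathsf U=2M\bmu,\qquad i\mathsf V=-2M\bnu .
\]

It remains to compute $c_\Gamma$. Put $\rho=\sum_j\mu(K_j)\rho_j$, so that $\re\mathsf P=\xi-G\mu+G\rho$. We have
\[
\int\xi\,d\rho=\int G\mu\,d\rho=\int G\rho\,d\mu=\bmu\cdot M\bmu .
\]
As $\kappa\to\infty$, $G(\kappa,\kappa')=\re(2\xi'/\kappa)+O(|\kappa|^{-2})$, where $\xi'=\re\kappa'$. Consequently
\[
c_\Gamma=\frac b3+2\int\xi\,d\mu-2\bmu\cdot M\bmu .
\]
Take $D=2M\phi$. Then $\mathsf z=2Mz$ with $z=\bmu y-\bnu s+\phi$, and $\theta(2Mz)=e^{z\cdot Mz}\Theta_M(z)>0$. Theorem~\ref{thm:krichever} applies. The Gaussian factor contributes $4\bmu\cdot M\bmu$ to $U$, which cancels the last term of $2c_\Gamma$.
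\end{proof}

\subsection{Recovering the data from the solution}

The next lemma is an instance of the classical correspondence between operators and spectral data \cite{K}. We will use it to identify the periods and to tell solutions apart.

\begin{lemma}\label{lem:rigid}
Suppose that two configurations, with phases $\phi$ and $\hat\phi$, give the same function \eqref{eq:Uphi}. Then they have the same set of pairs $(\mu(K_j),\nu(K_j))$. If the two configurations coincide, then $\phi-\hat\phi\in\Z^J$.
\end{lemma}

\begin{proof}
Mark the objects of the second configuration with a hat. By \eqref{eq:compat}, $L-\hat L$ is a constant $e$, so $L\hat\psi=(\hat E+e)\hat\psi$. Expand $\chi$ in powers of $E^{1/3}$, and $\hat\chi$ in powers of $(\hat E+e)^{1/3}$. By Lemma~\ref{lem:formal} the two Laurent series agree. The same then holds for every $\chi_j$.

At $(s,y)=(0,0)$, the meromorphic function $\chi$ has a simple pole at $P_\infty$, so it does not belong to $\C(E)$. The function field of $\Gamma$ has degree $3$ over $\C(E)$, and is therefore generated by $E$ and $\chi$. The same is true for $\hat\Gamma$. We obtain an isomorphism $\iota:\Gamma\to\hat\Gamma$ with
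\[
\iota(P_\infty)=\hat P_\infty,\qquad \hat\kappa\circ\iota=\kappa+O(\kappa^{-1}),\qquad \hat\chi_j\circ\iota=\chi_j .
\]
The differentials \eqref{eq:pq} have purely imaginary periods, so they are determined by their singular parts. Hence $\iota^*d\hat p=dp$ and $\iota^*d\hat q=dq$. With the normalization $p=\kappa+O(\kappa^{-1})$ we have $\Omega=\{\re p>0\}$. Thus $\iota$ maps $\Omega$ onto $\hat\Omega$, and it matches the boundary curves that do not pass through $P_\infty$. Comparing periods around these curves proves the first claim.

If the configurations coincide, then $p\circ\iota=p$ near $P_\infty$, so $\iota$ is the identity. At $(0,0)$ we have $\psi=1$. The functions $\chi_0,\dots,\chi_g$ therefore have poles bounded by $\mathcal D$ away from $P_\infty$, and poles of orders exactly $0,\dots,g$ at $P_\infty$. The divisor $\mathcal D+gP_\infty$ has degree $2g$. By Riemann--Roch, these functions form a basis of its space of sections, and this space has no base points. So the $\chi_j$ determine $\mathcal D$, and hence $2M\phi$ modulo $2\pi i\Z^J+2M\Z^J$.
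\end{proof}

\section{The constructive method}\label{sec:method}

Fix $\lambda$ and $T$. In this section, $C$, $\gamma>0$ and all implied constants depend only on $\lambda$ and $T$, and they may change from line to line. We choose $\eps>0$ small in terms of these constants, and then take $N$ to be a large integer. We assume that
\begin{equation}\label{eq:adm}
J\subset\{n\in\Z:N\le|n|\le2N\},\qquad 1\le|J|\le\eps N,\qquad |c|\le\eps N^2 .
\end{equation}
Put
\[
h=\frac{\sqrt{3\lambda}\,T}{N},\qquad a_n=\frac nN,\qquad \ba=(a_n)_{n\in J},\qquad \vartheta=\eps\log\frac1\eps ,
\]
and let $\one=(1,\dots,1)$.

\subsection{Defining the finite dimensional equation}

We look for a configuration, indexed by $J$, such that
\begin{equation}\label{eq:target}
\bmu=h\one,\qquad \bnu=h\ba,\qquad \bar U=T^2N^{-2}\big(c+\tfrac12\big).
\end{equation}
Replacing $(b,K)$ by $(h^{-2}b,h^{-1}K)$ leaves $M$ unchanged, and multiplies $\bmu,\bnu,\bar U$ by $h^{-1},h^{-2},h^{-2}$ respectively. If \eqref{eq:target} holds, then \eqref{eq:subst} and Proposition~\ref{prop:slits}, applied to the dilated configuration, give the following solutions of \eqref{eq:bsq}:
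\begin{equation}\label{eq:uJ}
u_{J,\phi}(t,y)=c+6\lambda\,\partial_y^2\log\Theta_M\Big(\big(y-nt/T+\phi_n\big)_{n\in J}\Big).
\end{equation}

Our unknowns are $b$ and two numbers $\eta_n,\beta_n$ for each $n\in J$. They range over the nonempty compact convex set $\mathcal Q$ defined by
\begin{gather*}
|b|\le\tfrac1{10},\qquad \tfrac14\le\beta_n\le3,\qquad |2\eta_n-a_n|\le\tfrac15,\\
|(2\eta_n-a_n)-(2\eta_m-a_m)|\le\tfrac12|a_n-a_m| .
\end{gather*}
To a point of $\mathcal Q$ we attach the arcs
\[
K_n=\big\{\sqrt{3\eta^2-b}+i\eta\ :\ |\eta-\eta_n|\le e^{-\beta_n/h}\big\}.
\]
Let $\kappa_n=\xi_n+i\eta_n$ be the point of $K_n$ with $\eta=\eta_n$. On $\mathcal Q$ we have
\begin{equation}\label{eq:sep}
\tfrac12<\xi_n<2,\qquad \tfrac14|a_n-a_m|\le|\kappa_n-\kappa_m|\le C|a_n-a_m| .
\end{equation}
So the arcs are exponentially short, their centers are at least $1/(4N)$ apart, and they form a configuration.

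For $n\ne m$ let $G_{nm}=G(\kappa_n,\kappa_m)$ and $g_{nm}=\log(8/|a_n-a_m|)\ge\log 2$. Since the elements of $J$ are distinct integers,
\begin{equation}\label{eq:rows}
0\le G_{nm}\le Cg_{nm},\qquad h\sum_{m\ne n}g_{nm}\le2h\sum_{r=1}^{|J|}\log\frac{8N}r\le C\vartheta .
\end{equation}

\subsection{Construction of the bounds on the charges}

Put $X=M\bmu$ and $Y=M\bnu$.

\begin{lemma}\label{lem:asym}
Uniformly on $\mathcal Q$, and for $n\neq m$,
\begin{gather*}
M_{nn}=\beta_n/h+O(1),\qquad M_{nm}=G_{nm}+\negl,\\
X_n=\xi_n+\negl,\qquad Y_n=2\xi_n\eta_n+\negl,\qquad 0\le\int\xi\,d\mu\le C\eps .
\end{gather*}
Moreover, $M$, $X$, $Y$ and $\int\xi\,d\mu$ are continuous on $\mathcal Q$.
\end{lemma}

\begin{proof}
Let $\pi_n$ be the Green equilibrium probability measure of the single arc $K_n$, and let $M^0_{nn}$ be the constant value of $G\pi_n$ on $K_n$. The logarithmic capacity of an arc is comparable to its diameter, so $M^0_{nn}=\beta_n/h+O(1)$. Put $M^0_{nm}=G_{nm}$ for $n\ne m$. By \eqref{eq:sep}, $G\pi_m=M^0_{nm}+\negl$ on $K_n$. By \eqref{eq:rows}, $M^0$ is diagonally dominant for small $\eps$. In the operator norm on $\ell^\infty$ we get
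\[
\|M^0\|\le C/h,\qquad \|(M^0)^{-1}\|\le Ch .
\]

Let $f$ be one of $\xi$, $2\xi\eta$, $1_{K_m}$, and let $x$ solve $M^0x=(f(\kappa_n))_n$. The potential of $\mu^f-\sum_nx_n\pi_n$ is $\negl$ on $K$, and hence on $\Omega$ by the maximum principle. The circle $|\kappa-\kappa_n|=1/(8N)$ is at distance at least $1/(10N)$ from $\partial\Omega$. By the interior gradient estimate, the flux of this potential through the circle is $\negl$. This means that
\[
\mu^f(K_n)=x_n+\negl .
\]
The choice $f=1_{K_m}$ gives $M^{-1}=(M^0)^{-1}+\negl$, and so $M=M^0+\negl$. Here powers of $N$ are absorbed by decreasing $\gamma$. The other two choices give the formulas for $X$ and $Y$, and also $\mu(K_n)\le Ch$. As $\mu\ge0$, we obtain $0\le\int\xi\,d\mu\le Ch|J|\le C\eps$.

For fixed $N$, the arcs depend continuously on the parameters and their lengths are bounded below. By Beurling's estimate, the functions $G\mu^f$ have a common modulus of continuity. By uniqueness for the Dirichlet problem, they depend continuously on the parameters. The masses $\mu^f(K_n)$ are their fluxes, and $\int\xi\,d\mu$ is a coefficient of $G\mu$ at infinity. Hence these quantities are continuous, and so are $M$, $X$ and $Y$.
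\end{proof}

\subsection{The fixed point operator}

Define a continuous map $(b,\beta,\eta)\mapsto(b^*,\beta^*,\eta^*)$ on $\mathcal Q$ by
\begin{align*}
b^*&=\tfrac32T^2N^{-2}\big(c+\tfrac12\big)-6\int\xi\,d\mu,\\
\beta_n^*&=\beta_n+X_n-h\sum_lM_{nl},\\
2\eta_n^*&=2\eta_n-\frac1{\xi_n}\Big(Y_n-a_nX_n-h\sum_{l\ne n}M_{nl}(a_l-a_n)\Big).
\end{align*}
At a fixed point, the first line gives the required value of $\bar U$. The second gives $X=hM\one$, and the third then gives $Y=hM\ba$. So every fixed point solves \eqref{eq:target}.

\begin{proposition}\label{prop:fixed}
If $\eps$ is small and $N$ is large, then \eqref{eq:target} has a solution in $\mathcal Q$. If $J=-J$, it can be chosen so that $M_{-n,-m}=M_{nm}$.
\end{proposition}

\begin{proof}
We check that the map sends $\mathcal Q$ into itself. By Lemma~\ref{lem:asym}, \eqref{eq:adm} and \eqref{eq:rows},
\[
b^*=O(\eps+N^{-2}),\qquad \beta^*_n=\xi_n+O(\vartheta+h).
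\]
So $b^*$ and $\beta^*_n$ satisfy their constraints. Next,
\[
2\eta_n^*-a_n=r_n+\negl,\qquad r_n=\frac h{\xi_n}\sum_{l\ne n}G_{nl}(a_l-a_n),
\]
and $|r_n|\le C\vartheta$. We claim that
\begin{equation}\label{eq:lip}
|r_n-r_m|\le C\vartheta\,|a_n-a_m| .
\end{equation}
Fix $l\notin\{n,m\}$. By symmetry we may suppose that $|a_l-a_n|\le|a_l-a_m|$. From \eqref{eq:sep} and the inequality $|\log x-\log x'|\le|x-x'|/\min(x,x')$ we get
\[
|G_{nl}-G_{ml}|\le C\,\frac{|a_n-a_m|}{|a_l-a_n|}.
\]
Therefore
\begin{align*}
|G_{nl}(a_l-a_n)-G_{ml}(a_l-a_m)|
&\le|G_{nl}-G_{ml}|\,|a_l-a_n|+G_{ml}|a_n-a_m|\\
&\le C(g_{nl}+g_{ml})|a_n-a_m| .
\end{align*}
The indices $l=n$ and $l=m$ each contribute $G_{nm}|a_n-a_m|$. Summing, and using \eqref{eq:rows} together with $|\xi_n^{-1}-\xi_m^{-1}|\le C|a_n-a_m|$, proves \eqref{eq:lip}.

Since $|a_n-a_m|\ge1/N$ for $n\neq m$, the exponentially small errors are harmless, and $\eta^*$ satisfies both of its constraints. Brouwer's theorem gives a fixed point.

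If $J=-J$, the map preserves the nonempty compact convex subset of $\mathcal Q$ on which $\eta_{-n}=-\eta_n$ and $\beta_{-n}=\beta_n$. Indeed, on this subset the reflection $\kappa\mapsto\bar\kappa$ gives $M_{-n,-m}=M_{nm}$, $X_{-n}=X_n$ and $Y_{-n}=-Y_n$. We apply Brouwer's theorem there.
\end{proof}

\subsection{Construction of the amplitude bound}

Many solitons may collide at one point, so adding their heights would lose a power of $N$. We compare instead with an exact multi-soliton solution \cite{Hir}, whose height is bounded independently of the number of solitons.

\begin{proposition}\label{prop:amp}
For the configuration of Proposition~\ref{prop:fixed} and every $\phi$, we have $\amp(u_{J,\phi})\le CN^2$.
\end{proposition}

\begin{proof}
Fix $(s,y)$, and let $z$ be the argument of $\Theta_M$ in \eqref{eq:uJ}. Let $\ell$ be a random point of $\Z^J$ with probability proportional to $e^{-Q(\ell-z)}$, where $Q(x)=x\cdot Mx$. Differentiating, and using $X=hM\one$ and $Y=hM\ba$, we find
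\begin{align*}
h^2\,\partial_y^2\log\Theta_M&=4\Var(\ell\cdot X)-2h\textstyle\sum_nX_n,\\
-h^3\,\partial_s\partial_y\log\Theta_M&=4\Cov(\ell\cdot X,\ell\cdot Y)-2h\textstyle\sum_nY_n .
\end{align*}
The last terms on the right are $O(\eps)$, and $W=2\partial_s\partial_y\log\Theta_M$. It is therefore enough to show that the variance and the covariance are $O(1)$. By periodicity we may assume that $z\in[0,1)^J$.

\emph{Step 1: reduction to $\{0,1\}^J$.} Let $\ell'$ be the point of $\{0,1\}^J$ nearest to $\ell$, and put $d=\ell-\ell'$. Then $d_n(\ell'_n-z_n)\ge0$ and $|\ell'_n-z_n|\le1$ for each $n$. By Lemma~\ref{lem:asym} and \eqref{eq:rows}, we may assume that $M_{nn}\ge\frac1{5h}$ and $\sum_{m\ne n}|M_{nm}|\le\frac1{50h}$. Writing $|d|_1=\sum_n|d_n|\le\sum_nd_n^2$, we get
\[
Q(\ell-z)-Q(\ell'-z)=Q(d)+2d\cdot M(\ell'-z)\ge\frac{|d|_1}{10h}.
\]
Since $|J|\le N$,
\[
\sum_{d\ne0}(N+|d|_1)^2e^{-|d|_1/(10h)}=\negl .
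\]
Conditioning on $\ell\in\{0,1\}^J$ thus changes the first and second moments of $(\ell\cdot X,\ell\cdot Y)$ by $\negl$.

\emph{Step 2: comparison with a determinant.} On $\{0,1\}^J$, the weight of $\ell$ is proportional to the exponential of a linear form in $\ell$, multiplied by $\exp(-2\sum_{n<m}M_{nm}\ell_n\ell_m)$. Replacing $M_{nm}$ by $G_{nm}$ changes each weight by a factor $1+\negl$. Choose a vector $e$ with nonzero entries, and put
\[
A_{nm}=\frac{e_n\bar e_m}{\kappa_n+\bar\kappa_m}.
\]
By Cauchy's formula, the principal minor of $A$ indexed by the support of $\ell$ is
\[
\det A_\ell=\prod_n\Big(\frac{|e_n|^2}{2\xi_n}\Big)^{\ell_n}\exp\Big(-2\sum_{n<m}G_{nm}\ell_n\ell_m\Big).
\]
For a suitable $e$, the modified weights are therefore proportional to $\det A_\ell$. These minors sum to $\tau=\det(I+A)$. Now multiply $e_n$ by $\exp(x_1\kappa_n-ix_2\kappa_n^2)$, with $x_1,x_2$ real. This multiplies $|e_n|^2$ by $\exp(2x_1\xi_n+4x_2\xi_n\eta_n)$. By Lemma~\ref{lem:asym}, at $x_1=x_2=0$,
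\begin{align*}
4\Var(\ell\cdot X)&=\partial_{x_1}^2\log\tau+\negl,\\
4\Cov(\ell\cdot X,\ell\cdot Y)&=\partial_{x_2}\partial_{x_1}\log\tau+\negl .
\end{align*}

\emph{Step 3: a bound independent of the size of $A$.} The matrix $A$ is a Gram matrix, so $H=(I+A)^{-1}$ satisfies $0\le H\le I$. Put $\varphi=He$, $F_1=\operatorname{diag}(\kappa_n)$ and $F_2=-iF_1^2$. Then
\[
\partial_{x_j}e=F_je,\qquad \partial_{x_j}A=F_jA+AF_j^*,\qquad F_1A+AF_1^*=ee^* .
\]
Multiply the last identity by $H$ on both sides and use $AH=HA=I-H$. This gives
\[
\varphi\varphi^*=HF_1(I-H)+(I-H)F_1^*H,
\]
so $|\varphi|^2\le2\|F_1\|$ in the Euclidean norms. Next, $\partial_{x_1}\log\tau=e^*He$. Since $A\varphi=e-\varphi$,
\[
\partial_{x_j}(e^*He)=e^*F_j^*\varphi+\varphi^*F_je-\varphi^*(F_jA+AF_j^*)\varphi=\varphi^*(F_j+F_j^*)\varphi .
\]
The modulus of this is at most $4\|F_1\|\|F_j\|\le C$.
\end{proof}

\section{The structure of bounded solutions}\label{sec:bounded}

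We now consider an arbitrary solution satisfying
\begin{equation}\label{eq:bounded}
|U|\le N^2,\qquad |W|\le N^3\qquad\text{on }\R^2,
\end{equation}
for some $N\ge1$. No periodicity in time is assumed. We take $w=\frac34(U_y-iW)$ and $\omega=e^{2\pi i/3}$. All constants in this section are absolute.

\subsection{Bounds on the derivatives}

\begin{lemma}\label{lem:deriv}
We have $|U_y|\le CN^3$ and $|U_{yy}|+|W_y|\le CN^4$.
\end{lemma}

\begin{proof}
The functions $Z_\pm=\sqrt3\,W\pm U_y$ satisfy the forward and backward heat equations
\[
\partial_sZ_\pm=\pm\tfrac1{\sqrt3}\partial_y^2Z_\pm+\sqrt3\,(U^2)_y .
\]
Apply Duhamel's formula on a time interval of length $N^{-2}$, in the well-posed direction. Recall that $\|\partial_ye^{r\partial_y^2}f\|_\infty\le Cr^{-1/2}\|f\|_\infty$. Moving the derivatives in $U_y$ and $(U^2)_y$ onto the heat kernel gives
\[
|Z_\pm|\le C\big(\|W\|_\infty+N\|U\|_\infty+N^{-1}\|U\|_\infty^2\big)\le CN^3 .
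\]
Differentiating Duhamel's formula once gives
\[
|\partial_yZ_\pm|\le C\big(N\|Z_\pm\|_\infty+N^{-1}\|UU_y\|_\infty\big)\le CN^4 .\qedhere
\]
\end{proof}

\subsection{Construction of the Bloch solution}

\begin{lemma}\label{lem:bloch}
Let $r_0=C_0N$, where $C_0$ is a sufficiently large constant. For $|k|>r_0$, the system \eqref{eq:lax} with $E=k^3$ has a nowhere vanishing solution $\psi$ for which $\chi_1$ and $\chi_2$ are holomorphic in $k$, are $1$-periodic in $y$, and satisfy
\begin{equation}\label{eq:chi}
|\chi_1-k|\le C_1N^2/|k|,\qquad |\chi_2-k^2|\le C_1N^2 .
\end{equation}
The constant $C_1$ does not depend on $C_0$.
\end{lemma}

\begin{proof}
From \eqref{eq:lax} we obtain
\begin{align*}
-i\psi_{ys}&=k^3\psi-\tfrac12U\psi_y+(U_y-w)\psi,\\
-i\psi_{yys}&=k^3\psi_y-\tfrac12U\psi_{yy}+(\tfrac12U_y-w)\psi_y+(U_{yy}-w_y)\psi .
\end{align*}
Define $\Psi=(\Psi_0,\Psi_1,\Psi_2)$ by
\[
(\psi,\ \psi_y/k,\ \psi_{yy}/k^2)=\sum_{j=0}^2\Psi_j\,(1,\omega^j,\omega^{2j}).
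\]
Put $\Lambda=\operatorname{diag}(1,\omega,\omega^2)$ and $\delta=N^2/|k|^2$. By Lemma~\ref{lem:deriv}, \eqref{eq:lax} is equivalent to a compatible linear system
\begin{equation}\label{eq:Psi}
\Psi_y=k\big(\Lambda+O(\delta)\big)\Psi,\qquad \Psi_s=ik^2\big(\Lambda^2+O(\delta)\big)\Psi .
\end{equation}

The idea is to choose a direction in the $(s,y)$-plane along which this system has an exponential dichotomy. For a real unit vector $(\alpha_1,\alpha_2)$, let
\[
\partial_\alpha=\alpha_1|k|^{-1}\partial_y+\alpha_2|k|^{-2}\partial_s .
\]
The ratios $\zeta_j=\Psi_j/\Psi_0$, $j=1,2$, satisfy
\begin{equation}\label{eq:zeta}
\partial_\alpha\zeta_j=d_j\zeta_j+\mathcal R_j(\zeta).
\end{equation}
Here $\mathcal R_j$ is a quadratic polynomial with coefficients $O(\delta)$, and
\[
d_j=\alpha_1\varsigma_j+(-1)^{j-1}\frac{\alpha_2}{\sqrt3}\,\varsigma_j^2,\qquad \varsigma_j=(\omega^j-1)\frac k{|k|}.
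\]
The real parts of $\varsigma_j$ and $\varsigma_j^2$ cannot both vanish. Hence $\re d_1$ and $\re d_2$ are nonzero linear forms in $\alpha$. By compactness in $k/|k|$, we can choose $\alpha$ so that $|\re d_1|$ and $|\re d_2|$ are at least a positive absolute constant.

Fix a line parallel to $\partial_\alpha$. The solutions of \eqref{eq:zeta} with $\max_j|\zeta_j|\le1$ on the whole line are the fixed points of the variation of constants formula. In this formula we integrate from $-\infty$ if $\re d_j<0$, and from $+\infty$ if $\re d_j>0$. For large $C_0$ the formula defines a contraction. So there is exactly one such solution, and it is $O(\delta)$.

Take this solution on the line through the origin, and extend the corresponding $\Psi$ to the plane by \eqref{eq:Psi}. The coefficients of \eqref{eq:Psi} are bounded. So $\max_j|\zeta_j|\le1$ on a strip around the line, whose width depends only on $k$ and $N$. By uniqueness on each parallel line, $\zeta=O(\delta)$ on the strip. Repeating this step gives $\zeta=O(\delta)$ on $\R^2$.

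Up to a scalar, $\Psi$ is the only solution of \eqref{eq:Psi} with $\max_j|\zeta_j|\le1$ everywhere. Therefore $\zeta$ does not depend on $\alpha$ and is $1$-periodic in $y$. It is holomorphic in $k$, because we may freeze $\partial_\alpha$ while $k$ varies in a small disc, and the contraction then depends holomorphically on $k$. Finally, $\psi=\Psi_0(1+\zeta_1+\zeta_2)\ne0$, and \eqref{eq:chi} follows from $\zeta=O(\delta)$.
\end{proof}

By \eqref{eq:chi}, the Laurent series of $\chi=\chi_1$ is the series of Lemma~\ref{lem:formal}. In particular, that series converges.

\begin{lemma}\label{lem:ode}
The functions $U$ and $W$ are real analytic, and each of their derivatives is bounded in terms of $N$. They are determined by the functions $k\mapsto\chi_1$ and $k\mapsto\chi_2$ at $(s,y)=(0,0)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Banach algebra of bounded holomorphic functions on $|k|>2r_0$ that vanish at infinity. Let $\Pi$ delete the nonnegative powers from a Laurent series. For each $j$, the map $f\mapsto\Pi(k^jf)$ is bounded on $\mathcal H$.

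Put $f=\chi-k$. By the maximum principle, $(s,y)\mapsto f$ is a smooth map into $\mathcal H$. By \eqref{eq:chi}, both $f$ and $f_y=\chi_2-\chi_1^2$ are bounded in terms of $N$. Apply $\Pi$ to \eqref{eq:riccati} and to the identity $\chi_s=i(\chi_y+\chi^2+U)_y$. Since $U=-2f_1$, we get
\begin{align*}
f_{yy}&=-\Pi\big[3(k+f)f_y+3k^2f+3kf^2+f^3-3f_1f\big],\\
f_s&=i\,\Pi\big[f_{yy}+2(k+f)f_y\big].
\end{align*}
Differentiate the second equation in $y$ and eliminate higher derivatives by means of the first. We see that the $y$-derivative and the $s$-derivative of the pair $(f,f_y)$ are both given by fixed continuous polynomial vector fields on $\mathcal H\times\mathcal H$. The theory of ordinary differential equations in Banach spaces shows that the pair is analytic in $(s,y)$ and is determined by its value at the origin. The bounds on derivatives follow by differentiating these equations. Lemma~\ref{lem:formal} recovers $U$ and $W$ from the pair.
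\end{proof}

\subsection{Counting the poles}

From now on $\chi_1$ and $\chi_2$ are evaluated at $(0,0)$. For $|E|>r_0^3$, define the power sums
\[
\mathsf S_{m,r}(E)=\sum_{j=0}^2\chi_m(\omega^jk)^r,\qquad m\in\{1,2\},\quad r\in\{1,2,3\}.
\]

\begin{lemma}\label{lem:poles}
There is a monic polynomial $P(E)$ of degree at most $C_2N$ such that every $P^3\mathsf S_{m,r}$ is a polynomial. In particular, $\chi_1$ and $\chi_2$ are algebraic functions of $E$.
\end{lemma}

\begin{proof}
Let $\mathsf M(E)$ be the monodromy matrix of $L\psi=E\psi$ over $0\le y\le1$ at $s=0$, acting on $(\psi,\psi_y,\psi_{yy})^{\mathsf T}$. It is entire in $E$. Let $\mathsf O(E)$ be the matrix whose rows are the first rows of $I$, $\mathsf M$ and $\mathsf M^2$, and put $\Delta=\det\mathsf O$.

For $|k|>r_0$, the vectors $\mathbf x_j=\big(1,\chi_1(\omega^jk),\chi_2(\omega^jk)\big)^{\mathsf T}$ form a basis by \eqref{eq:chi}. They are eigenvectors of $\mathsf M(k^3)$, and their eigenvalues $\varrho_j$ satisfy
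\begin{equation}\label{eq:mult}
\big|\log|\varrho_j|-\re(\omega^jk)\big|\le C_1N^2/|k|,\qquad
\mathsf O\,\mathbf x_j=(1,\varrho_j,\varrho_j^2)^{\mathsf T}.
\end{equation}
By Cramer's rule, $\Delta\,\chi_m(\omega^jk)=q_m(E,\varrho_j)$, where $q_m$ is a quadratic polynomial in its second argument with entire coefficients. Hence
\begin{equation}\label{eq:trace}
\Delta^r\,\mathsf S_{m,r}=\operatorname{tr}\big(q_m(E,\mathsf M(E))^r\big),
\end{equation}
and the right side is entire.

We now count the zeros of $\Delta$. Take $k_0=2ir_0$ and $E_0=k_0^3$. The numbers $\re(\omega^jk_0)$ are $0$ and $\pm\sqrt3\,r_0$. The error in \eqref{eq:mult} is at most $r_0/10$ when $C_0$ is large. So the Vandermonde determinant of the $\varrho_j$ has modulus at least $1/8$. By \eqref{eq:mult} it equals $\Delta(E_0)\det(\mathbf x_0,\mathbf x_1,\mathbf x_2)$, and therefore
\[
|\Delta(E_0)|\ge C^{-1}r_0^{-3}.
\]
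On the disc $|E-E_0|\le18r_0^3$, Gronwall's inequality for $(\psi,\psi_y/r_0,\psi_{yy}/r_0^2)$ gives $|\Delta|\le e^{Cr_0}$. By Jensen's formula, $\Delta$ has at most $Cr_0$ zeros in $|E-E_0|\le9r_0^3$. This disc contains $|E|\le r_0^3$.

Let $P$ be the monic polynomial whose zeros are those of $\Delta$ in $|E|\le r_0^3$, with multiplicity. By \eqref{eq:trace}, $\mathsf S_{m,r}$ extends meromorphically to $\C$. By Lemma~\ref{lem:bloch}, it is holomorphic and of polynomial growth outside that disc. Thus $P^3\mathsf S_{m,r}$ is entire and of polynomial growth.
\end{proof}

\begin{proposition}\label{prop:jets}
Let $n>18C_2N+4$ be an integer. Suppose that two solutions satisfy \eqref{eq:bounded} and have the same values of $\partial_y^jU(0,0)$ and $\partial_y^jW(0,0)$ for $0\le j\le n$. Then they coincide.
\end{proposition}

\begin{proof}
Mark the second solution with a hat. By Lemma~\ref{lem:formal}, the coefficients $f_j$ and $\partial_yf_j$ of the two solutions agree at the origin for $j\le n$. So $\chi_m-\hat\chi_m=O(k^{-n})$ for $m=1,2$, and
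\[
(P\hat P)^3\big(\mathsf S_{m,r}-\hat{\mathsf S}_{m,r}\big)=O\big(|k|^{18C_2N+4-n}\big).
\]
The left side is a polynomial in $E$ that tends to zero at infinity, so it vanishes. Thus the triples $\{\chi_m(\omega^jk)\}_j$ and $\{\hat\chi_m(\omega^jk)\}_j$ coincide. For large $k$, the estimate \eqref{eq:chi} separates the members of each triple, so $\chi_m=\hat\chi_m$. Now apply Lemma~\ref{lem:ode}.
\end{proof}

\section{Results}\label{sec:results}

We first collect the properties of the solutions \eqref{eq:uJ}. The \emph{group of periods} of $u$ is the set of $(t_0,y_0)\in\R^2$ such that $u(t+t_0,y+y_0)\equiv u(t,y)$.

\begin{theorem}\label{thm:tori}
Let $\lambda>0$ and $T>0$. There are positive constants $\eps$, $C$ and $N_0$ with the following property. For every integer $N\ge N_0$, and every $J$ and $c$ satisfying \eqref{eq:adm}, there is a positive definite matrix $M$ such that, for every $\phi\in\R^J/\Z^J$,
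\[
u_{J,\phi}(t,y)=c+6\lambda\,\partial_y^2\log\Theta_M\Big(\big(y-nt/T+\phi_n\big)_{n\in J}\Big)
\]
is a real analytic solution of \eqref{eq:bsq} with mean $c$ and amplitude at most $CN^2$. Moreover:
\begin{enumerate}
\item[(i)] For fixed $N$ and $c$, the map $(J,\phi)\mapsto u_{J,\phi}$ is injective.
\item[(ii)] The group of periods of $u_{J,\phi}$ is
\[
\{(t_0,y_0):y_0-nt_0/T\in\Z\ \text{ for all }n\in J\}.
\]
It equals $T\Z\times\Z$ if $J$ contains two consecutive integers.
\item[(iii)] If $J=-J$, then $u_{J,0}$ is even in $t$ and even in $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and the amplitude bound follow from Propositions~\ref{prop:slits}, \ref{prop:fixed} and \ref{prop:amp}. The mean is $c$ because $\log\Theta_M$ is $1$-periodic in $y$.

For the dilated configuration, the pairs in Lemma~\ref{lem:rigid} are $\big(1,\,n/(\sqrt{3\lambda}\,T)\big)$ with $n\in J$. So the lemma gives (i).

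Translation by $(t_0,y_0)$ replaces $\phi_n$ by $\phi_n+y_0-nt_0/T$. Together with (i), this identifies the group of periods. If $n$ and $n+1$ both belong to $J$, subtracting their conditions gives $t_0\in T\Z$, and then $y_0\in\Z$. This proves (ii).

If $J=-J$, reversing $t$ exchanges the arguments of $\Theta_M$ indexed by $n$ and $-n$. This leaves $\Theta_M$ unchanged, by Proposition~\ref{prop:fixed}. Reversing both $t$ and $y$ also leaves it unchanged, since $\Theta_M$ is even. This proves (iii).
\end{proof}

The next theorem extends the existence statements of \cite{CGL} to all parameters, in the same symmetry class.

\begin{theorem}\label{thm:count}
Let $\lambda>0$, $T>0$ and $c\in\R$. There is $\gamma=\gamma(\lambda,T)>0$ such that, for all sufficiently large $R$, equation \eqref{eq:bsq} has at least $e^{\gamma\sqrt R}$ real analytic solutions with the following properties. They have mean $c$ and amplitude at most $R$, they are even in $t$ and in $y$, their group of periods is exactly $T\Z\times\Z$, and no two are translates of each other.
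\end{theorem}

\begin{proof}
Let $N=\lfloor\sqrt{R/C}\rfloor$, with $C$ as in Theorem~\ref{thm:tori}. For large $R$ we have $N\ge N_0$ and $|c|\le\eps N^2$. Let $J_+$ be any subset of $\{N,\dots,N+\lfloor\eps N/2\rfloor-1\}$ that contains $N$ and $N+1$, and put $J=J_+\cup(-J_+)$. There are $2^{\lfloor\eps N/2\rfloor-2}$ such sets. By Theorem~\ref{thm:tori}, the solutions $u_{J,0}$ have the stated mean, amplitude, symmetries and periods. Every translate of $u_{J,0}$ has the form $u_{J,\phi}$, so the last property follows from (i).
\end{proof}

Let $\mathcal B_R$ be the set of all solutions of \eqref{eq:bsq} with amplitude at most $R$, with the topology of locally uniform convergence. Let $\mathcal P_R(T,c)\subset\mathcal B_R$ consist of those with mean $c$ and group of periods exactly $T\Z\times\Z$. We write $\dim$ for topological dimension.

\begin{theorem}\label{thm:dim}
Let $\lambda>0$. There is $C=C(\lambda)$ such that, for every $R\ge1$, the set $\mathcal B_R$ is compact and consists of real analytic functions. Each of them is determined by the numbers
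\[
\partial_y^ju(0,0),\quad \partial_y^jv(0,0),\qquad 0\le j\le C\sqrt R .
\]
Furthermore, for every $T>0$ and $c\in\R$ there is $\gamma=\gamma(\lambda,T)>0$ such that, for all sufficiently large $R$,
\[
\gamma\sqrt R\ \le\ \dim\mathcal P_R(T,c)\ \le\ \dim\mathcal B_R\ \le\ C\sqrt R .
\]
\end{theorem}

\begin{proof}
Every element of $\mathcal B_R$ satisfies \eqref{eq:bounded} with $N=1+\sqrt{(R+1)/(3\lambda)}$. Lemma~\ref{lem:ode} gives analyticity and uniform bounds on all derivatives. By the Arzel\`a--Ascoli theorem, $\mathcal B_R$ is compact, and convergence in $\mathcal B_R$ implies locally uniform convergence of all derivatives of $u$ and $v$. Take the least $n$ allowed in Proposition~\ref{prop:jets}. The derivatives of order at most $n$ at the origin then define a continuous injection of $\mathcal B_R$ into $\R^{2n+2}$. It is an embedding because $\mathcal B_R$ is compact. This gives the upper bound.

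For the lower bound, choose $N$ as in the proof of Theorem~\ref{thm:count}, and let $J$ consist of $\lfloor\eps N\rfloor$ consecutive integers starting at $N$. By Theorem~\ref{thm:tori}, the map $\phi\mapsto u_{J,\phi}$ is a continuous injection of a torus of dimension $\lfloor\eps N\rfloor$ into $\mathcal P_R(T,c)$.
\end{proof}

\subsection{Scope of the results}

\begin{remark}
For $|J|\ge3$, the orbits of Theorem~\ref{thm:tori} are not isolated among orbits of the same period and mean, even modulo translations. Fixing the two translation phases is therefore not enough, in general, to validate a periodic orbit by a contraction argument. A further restriction is needed, such as the symmetry imposed in \cite{CGL}.
\end{remark}

\begin{remark}
Section~\ref{sec:method} uses only that the elements of $J$ are at mutual distance at least $1$. Allowing real elements gives quasi-periodic solutions with prescribed frequencies $n/T$, with no Diophantine condition.
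\end{remark}

The order $\sqrt R$ in Theorem~\ref{thm:dim} is optimal, but we have not optimized the constants. We have no upper bound on the number of even/even orbits, so we do not claim that the growth rate in Theorem~\ref{thm:count} is optimal. Section~\ref{sec:bounded} applies to the twelve orbits of \cite{CGL} and shows that their spectral data are algebraic. Our construction does not locate those particular orbits, and it does not replace their numerical error bounds.

\begin{thebibliography}{99}

\bibitem{CGL} R. Castelli, M. Gameiro and J.-P. Lessard. Rigorous numerics for ill-posed PDEs: periodic orbits in the Boussinesq equation. \emph{Arch. Ration. Mech. Anal.} 228 (2018), 129--157. arXiv:1509.08648.

\bibitem{LP} B. P. Liu and C. V. Pao. On periodic traveling wave solutions of Boussinesq equation. \emph{Quart. Appl. Math.} 42 (1984), 311--319.

\bibitem{dlL} R. de la Llave. A smooth center manifold theorem which applies to some ill-posed partial differential equations with unbounded nonlinearities. \emph{J. Dynam. Differential Equations} 21 (2009), 371--415.

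\bibitem{dlLS} R. de la Llave and Y. Sire. An a posteriori KAM theorem for whiskered tori in Hamiltonian partial differential equations with applications to some ill-posed equations. \emph{Arch. Ration. Mech. Anal.} 231 (2019), 971--1044.

\bibitem{CZ} A. Czechowski and P. Zgliczy\'nski. Rigorous numerics for PDEs with indefinite tail: existence of a periodic solution of the Boussinesq equation with time-dependent forcing. \emph{Schedae Informaticae} 24 (2015), 143--158.

\bibitem{PP} A. Pankov and K. Pfl\"uger. Periodic and solitary traveling wave solutions for the generalized Kadomtsev--Petviashvili equation. \emph{Math. Methods Appl. Sci.} 22 (1999), 733--752.

\bibitem{Z} V. E. Zakharov. On stochastization of one-dimensional chains of nonlinear oscillators. \emph{Soviet Phys. JETP} 38 (1974), 108--110.

\bibitem{K} I. M. Krichever. Methods of algebraic geometry in the theory of non-linear equations. \emph{Russian Math. Surveys} 32:6 (1977), 185--213.

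\bibitem{BBEIM} E. D. Belokolos, A. I. Bobenko, V. Z. Enol'skii, A. R. Its and V. B. Matveev. \emph{Algebro-Geometric Approach to Nonlinear Integrable Equations}. Springer, 1994.

\bibitem{DGU} R. Dickson, F. Gesztesy and K. Unterkofler. Algebro-geometric solutions of the Boussinesq hierarchy. \emph{Rev. Math. Phys.} 11 (1999), 823--879.

\bibitem{BS} J. Bernatska and T. Skrypnyk. Algebro-geometric integration of the Boussinesq hierarchy. arXiv:2507.19179.

\bibitem{DN} B. A. Dubrovin and S. M. Natanzon. Real theta-function solutions of the Kadomtsev--Petviashvili equation. \emph{Math. USSR-Izv.} 32 (1989), 269--288.

\bibitem{LYY} H. Liu, Z. You and X. Yuan. A parameterization of small-amplitude KP finite-gap solutions via classical Schottky uniformization and persistence of one- and two-gap solutions. arXiv:2608.20721.

\bibitem{V} S. Venakides. The continuum limit of theta functions. \emph{Comm. Pure Appl. Math.} 42 (1989), 711--728.

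\bibitem{El} G. A. El. The thermodynamic limit of the Whitham equations. \emph{Phys. Lett. A} 311 (2003), 374--383.

\bibitem{BD} T. Bonnemain and B. Doyon. Soliton gas of the integrable Boussinesq equation and its generalised hydrodynamics. arXiv:2402.08669.

\bibitem{PS} U. Pinkall and I. Sterling. On the classification of constant mean curvature tori. \emph{Ann. of Math.} 130 (1989), 407--451.

\bibitem{Hi} N. J. Hitchin. Harmonic maps from a 2-torus to the 3-sphere. \emph{J. Differential Geom.} 31 (1990), 627--710.

\bibitem{BK} A. Badanin and E. Korotyaev. Spectral asymptotics for the third order operator with periodic coefficients. arXiv:1112.4973.

\bibitem{ST} E. B. Saff and V. Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.

\bibitem{Hir} R. Hirota. Exact $N$-soliton solutions of the wave equation of long waves in shallow-water and in nonlinear lattices. \emph{J. Math. Phys.} 14 (1973), 810--814.

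\end{thebibliography}

\end{document}
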